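\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\LL}{\mathcal L}
\newcommand{\oo}{^{\mathrm o}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}

\title[Zero entropy in reduced amalgamated free products]
{A short proof of Dykema's zero entropy theorem for reduced amalgamated
free product C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of Dykema's theorem that the natural
automorphisms of a reduced amalgamated free product of finite dimensional
C$^*$-algebras have Brown--Voiculescu topological entropy zero. Tensors in the
free product module are cut at periodic positions, counted from the right.
Suitably shifted cuts give errors with orthogonal supports, so the average
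error is small and never has to be computed.
\end{abstract}

\maketitle

\section*{\S1. Introduction.}

Voiculescu~\cite{V2} defined topological entropy for automorphisms of nuclear
C$^*$-algebras by measuring the size of completely positive approximations,
and Brown~\cite{Br} adapted the definition to exact C$^*$-algebras, as follows.
Fix a faithful representation $\pi$ of $A$ on a Hilbert space $H$. For finite
$\omega\subseteq A$ and $\delta>0$, let $rcp(\pi,\omega,\delta)$ be the least
rank of a finite dimensional C$^*$-algebra $D$ admitting completely positive
contractions $\Phi:A\to D$ and $\Psi:D\to\LL(H)$ with
$\|\Psi\Phi(x)-\pi(x)\|<\delta$ for all $x\in\omega$. The rank of $D$ is the
largest number of mutually orthogonal nonzero projections in $D$. The entropy
of an automorphism $\alpha$ is
\[
 ht(\alpha)=\sup_{\omega,\delta}\ \limsup_{n\to\infty}\frac1n\log
 rcp\bigl(\pi,\omega\cup\alpha(\omega)\cup\dots\cup\alpha^{n-1}(\omega),
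 \delta\bigr),
\]
and it does not depend on $\pi$~\cite{Br}.

Free shifts are basic examples of zero entropy. St\o rmer~\cite{St} showed that
the free shift on $L(F_\infty)$ has Connes--St\o rmer entropy zero, and Brown
and Choda~\cite{BC} showed that $ht$ vanishes for the free shifts on
$\mathcal O_\infty$ and $C^*_r(F_\infty)$. Dykema~\cite[Theorem~1]{D1} proved
that $ht$ vanishes for every automorphism of a reduced amalgamated free product
of finite dimensional C$^*$-algebras that is induced by compatible isomorphisms
between the factors. This is the theorem reproved here.

Dykema's proof rests on the approximation lemma~\cite[Lemma~3.1]{D2} and on
uniform estimates extracted from its proof. There a tensor is sent to a
weighted sum of its cuts, an operator is split into diagonals, and the error on
each diagonal is computed in seven cases. The entropy argument also needs an
embedding of, and a conditional expectation onto, the free product of a finite
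subfamily. Later, Brown, Dykema and Shlyakhtenko~\cite{BDS} treated exact
factors amalgamated over a finite dimensional algebra. They obtained
$ht(\alpha*\beta)=\max(ht(\alpha),ht(\beta))$ and zero entropy for general free
shifts, using Cuntz--Pimsner algebras and entropy estimates for extensions. We
do not reprove those results. For other approaches to the underlying exactness
theorem of~\cite{D2}, see \cite{DS}, \cite{RX} and~\cite{Ha}.

In this note we keep Dykema's outline: compress to tensors of bounded length,
return by means of isometries that cut tensors in two, and count dimensions.
What changes is the choice of cuts. We number the factors of a tensor from the
right, and make one cut, just before the leftmost factor that either occupies a
position in a given arithmetic progression or lies outside a given finite
subfamily. The algebra acts at the left end, so it commutes exactly with this
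cut except at lengths near the progression. Well separated progressions
therefore give orthogonal errors. This observation replaces the weights, the
diagonals, the case analysis and the free products of subfamilies. The only
fact about free products that we use is their construction.

Periodic decompositions of Fock space occur in Winter and Zacharias's work on
Cuntz algebras~\cite[\S7]{WZ}. Shifting a periodic decomposition to make its
boundary negligible is also a familiar device, for instance in Baker's layering
method for planar graphs~\cite{Ba}.

The theorem, its proof and one application make up \S2.

\section*{\S2. Automorphisms of Entropy Zero.}

\begin{theorem}[Dykema]\label{main}
Let $(A_\iota)_{\iota\in I}$ be any family of finite dimensional C$^*$-algebras
with a common unital C$^*$-subalgebra $B$ and with conditional expectations
$\phi_\iota:A_\iota\to B$ having faithful GNS representations. Write
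\[
 (A,\phi)=\mathop{\ast}_{\iota\in I}(A_\iota,\phi_\iota)
\]
for the reduced amalgamated free product and $\lambda_\iota:A_\iota\to A$ for
the canonical embeddings. Suppose we are given a permutation $\sigma$ of $I$,
an automorphism $\beta$ of $B$ and $*$-isomorphisms
$\alpha_\iota:A_\iota\to A_{\sigma(\iota)}$ with
\[
 \alpha_\iota|_B=\beta,\qquad
 \phi_{\sigma(\iota)}\circ\alpha_\iota=\beta\circ\phi_\iota
 \qquad(\iota\in I).
\]
Then exactly one automorphism $\alpha$ of $A$ satisfies
$\alpha\circ\lambda_\iota=\lambda_{\sigma(\iota)}\circ\alpha_\iota$ for all
$\iota$, and $ht(\alpha)=0$.
\end{theorem}

\begin{proof}
We begin with Voiculescu's construction~\cite{V1}. All tensor products are over
$B$. Write $E_\iota=L^2(A_\iota,\phi_\iota)=B\oplus E_\iota\oo$ for the GNS
module. A \emph{string} is a finite, possibly empty, sequence
$w=\iota_m\cdots\iota_2\iota_1$ in $I$ whose adjacent letters are distinct. Its
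length is $|w|=m$. It begins at the left, but its positions are
\emph{numbered from the right}. Put
\[
 E_w=E_{\iota_m}\oo\otimes\dots\otimes E_{\iota_1}\oo,\qquad
 E_\emptyset=B,\qquad E=\bigoplus_wE_w.
\]
For each $\iota$, the module $E$ is the direct sum of the blocks
\begin{equation}\label{block}
 E_w\oplus E_{\iota w}=E_\iota\otimes E_w
 \qquad(w\text{ not beginning with }\iota),
\end{equation}
and $\lambda_\iota(a)$ acts on each block as $a\otimes1$. The algebra
$A\subseteq\LL(E)$ is generated by these operators. We write $a$ for
$\lambda_\iota(a)$.

The bijection $U_\iota:E_\iota\to E_{\sigma(\iota)}$ induced by $\alpha_\iota$
equals $\beta$ on $B$, and it preserves the inner product and both actions of
$B$ up to $\beta$. So tensor products of the $U_\iota$, together with $\beta$
on $E_\emptyset$, define a linear bijection $U:E\to E$ with
$\langle U\zeta,U\eta\rangle=\beta(\langle\zeta,\eta\rangle)$. Conjugation by
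$U$ is thus a $*$-automorphism of $\LL(E)$. By~\eqref{block} it sends each
$a\in A_\iota$ to $\alpha_\iota(a)$. Its restriction to $A$ is $\alpha$, which
is unique because the $A_\iota$ generate $A$.

\medskip
\emph{The cuts.}
Fix a nonempty finite set $J\subseteq I$ and integers $q,N\ge1$. Let $W(J,q)$
be the linear span of the products of at most $q$ elements of
$\bigcup_{\iota\in J}A_\iota$; it is closed under adjoints. Put $k=3qN$ and
$d(J)=\sum_{\iota\in J}\dim A_\iota$. Let $F\subseteq E$ be the sum of the
$E_u$ over the strings $u$ with letters in $J$ and $|u|<k$. Each of these $k$
lengths contributes at most $d(J)^k$ to the complex dimension of $F$. Hence
$\LL(F)$ is finite dimensional and
\begin{equation}\label{rank}
 \rank\LL(F)\le\dim_{\mathbb C}F\le k\,d(J)^k.
\end{equation}

For $1\le r\le N$ let
\[
 S_r=\{3qr,\ 3qr+k,\ 3qr+2k,\ \dots\}.
\]
Given $r$, call the letter $\iota_p$ of a string $w=\iota_m\cdots\iota_1$ a
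\emph{stop} if $p\in S_r$ or $\iota_p\notin J$. Cut $w$ as $uv$, where $u$ is
the longest initial segment containing no stop; either piece may be empty. Then
$u$ has its letters in $J$, and $|u|<k$ because any $k$ consecutive positions
meet $S_r$. The identifications $E_w=E_u\otimes E_v$ take distinct summands of
$E$ onto distinct summands of $F\otimes E$, so they define an adjointable
isometry
\[
 V_r:E\to F\otimes E\subseteq E\otimes E.
\]

We claim that for every $x\in W(J,q)$,
\begin{equation}\label{commute}
 V_r\,x=(x\otimes1)V_r\quad\text{on }E_w,
 \qquad\text{whenever }\dist(|w|,S_r)>q.
\end{equation}
Let $\iota\in J$ and $a\in A_\iota$, and consider a block~\eqref{block} with
$|\iota w|\notin S_r$. Prefixing $\iota$ to $w$ leaves the old positions
unchanged and adds no stop. So if $w$ is cut into $u$ and $v$, then $\iota w$
is cut into $\iota u$ and $v$. On this block $V_r$ is therefore the rebracketing
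\[
 E_\iota\otimes(E_u\otimes E_v)\longrightarrow(E_\iota\otimes E_u)\otimes E_v.
\]
On both sides $a$ acts on the factor $E_\iota$, so $V_ra=(a\otimes1)V_r$ on the
block. In particular this equality holds on every $E_{w'}$ with
$\dist(|w'|,S_r)>1$. Since $a$ changes lengths by at most one, it can be
applied successively to at most $q$ factors, which proves~\eqref{commute}.

\medskip
\emph{The average.}
Let $\Phi:A\to\LL(F)$ be compression to $F$, and define $\Psi:\LL(F)\to\LL(E)$
by
\[
 \Psi(z)=\frac1N\sum_{r=1}^NV_r^*(z\otimes1)V_r.
\]
Both maps are unital and completely positive. Let $x\in W(J,q)$. Since $V_r$
has range in $F\otimes E$,
\[
 \Psi\Phi(x)-x=\frac1N\sum_{r=1}^Ny_r,
 \qquad\text{where }y_r=V_r^*(x\otimes1)V_r-x.
\]
Let $R_r$ be the projection onto the sum of the $E_w$ with
$\dist(|w|,S_r)\le q$. Applying~\eqref{commute} to $x$ and to $x^*$ gives
$y_r(1-R_r)=0=y_r^*(1-R_r)$, so $y_r=R_ry_rR_r$. The sets $S_r$ are at distance
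at least $3q$ from one another, so the $R_r$ are mutually orthogonal. Therefore
\begin{equation}\label{error}
 \|\Psi\Phi(x)-x\|=\frac1N\max_r\|y_r\|\le\frac2N\|x\|
 \qquad(x\in W(J,q)).
\end{equation}

\medskip
\emph{The entropy.}
Let $\pi$ be a faithful representation of $\LL(E)$ on a Hilbert space, let
$\omega\subseteq A$ be finite and let $\delta>0$. Choose $J$ and $q$ so that
each $x\in\omega$ is within $\delta/3$ of some $x'\in W(J,q)$. Then choose $N$
so that $2\|x'\|/N<\delta/3$ for these finitely many $x'$, and put $k=3qN$.

Given $n$, let $J_n=J\cup\sigma(J)\cup\dots\cup\sigma^{n-1}(J)$. Then
$d(J_n)\le n\,d(J)$, and $\alpha^j(x')\in W(J_n,q)$ for $0\le j<n$. Take the
maps $\Phi$ and $\Psi$ belonging to $J_n$, $q$ and $N$. As $\alpha$ is
isometric and $\Psi\Phi$ is contractive, \eqref{error} gives
$\|\Psi\Phi(\alpha^j(x))-\alpha^j(x)\|<\delta$ for $x\in\omega$ and $0\le j<n$.
Using $\Phi$ and $\pi\circ\Psi$, we get from~\eqref{rank}
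\[
 rcp\bigl(\pi,\omega\cup\alpha(\omega)\cup\dots\cup\alpha^{n-1}(\omega),
 \delta\bigr)\le k\,d(J)^k\,n^k.
\]
The case $n=1$ shows that $A$ is nuclearly embeddable, hence exact~\cite{Wa},
so $ht(\alpha)$ is defined. Since $k$ and $J$ do not depend on $n$, the bound
is polynomial in $n$, and $ht(\alpha)=0$.
\end{proof}

Taking $\sigma$ to be the identity gives free products of automorphisms. Taking
identical factors and identity maps $\alpha_\iota$ gives free permutations,
including free shifts. The latter case leads to the following application
from~\cite{D1}; for the shift, see also~\cite{BC}.

\begin{corollary}
Let $F_I$ be the free group on generators $(g_\iota)_{\iota\in I}$. For every
permutation $\sigma$ of $I$, the automorphism $\sigma_*$ of $C^*_r(F_I)$ given
by $g_\iota\mapsto g_{\sigma(\iota)}$ satisfies $ht(\sigma_*)=0$.
\end{corollary}

\begin{proof}
Let $G$ be the free product of groups of order two with generators $s_\iota$
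and $t_\iota$, $\iota\in I$. Then $C^*_r(G)$ is a reduced free product of
copies of $\mathbb C^2$. By Theorem~\ref{main}, its automorphism
$s_\iota\mapsto s_{\sigma(\iota)}$, $t_\iota\mapsto t_{\sigma(\iota)}$ has
entropy zero. The elements $s_\iota t_\iota$ freely generate a copy of $F_I$,
and the automorphism restricts to $\sigma_*$ on
$C^*_r(F_I)\subseteq C^*_r(G)$. Restriction to an invariant C$^*$-subalgebra
does not increase $ht$~\cite[2.1]{Br}.
\end{proof}

\end{document}
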